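# Precertifying a photonic qubit at the loss limit by stimulating it to split

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show theoretically that a given nonlinear crystal can precertify a photonic qubit many times more often than spontaneous down-conversion allows. The signal mode is seeded with one half of a two-mode squeezed vacuum, and the squeezing is undone after the crystal. The seed creates no false heralds and, if its other half is kept without loss, no qubit errors. The success probability rises by a factor approaching $1/(1-T)$, where $T$ is the transmission of the signal path. We prove that, for weak conversion and the usual flag measurement, no other seed or receiver does better. A second bound, only a few times larger, holds to all orders and covers resonators and feedback. With 1% loss in both halves of the seed, the predicted gain is sevenfold at 98.8% process fidelity.

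*Introduction.*—A receiver who can announce that a photon has arrived, and still keep its qubit, need not count channel loss against a Bell test. Such an announcement opens a route to device-independent key distribution [1] at long distance, since rounds may safely be discarded before a measurement setting is chosen.

Entanglement swapping [2] and heralded qubit amplifiers [3,4] provide the announcement with linear optics, but they need interference between indistinguishable photons from separate sources. An atom in crossed cavities has detected photonic qubits nondestructively, with 79% efficiency for the 31% of photons that survive [5], but it accepts only light near the atomic resonance.

Three-wave mixing avoids both restrictions. Cabello and Sciarrino [6] proposed down-converting the arriving photon into a flag, which is detected, and a signal, which keeps the qubit. Meyer-Scott *et al.* [7] realized this precertification with 92.3% process fidelity. Their photon split with probability $p=10^{-5.5}$, and dark counts held the heralding efficiency to $10^{-3}$. Teleportation heralded by sum-frequency generation (SFG) [8] has since been demonstrated [9,10], with a single-photon conversion probability of $4\times10^{-5}$ in Ref. [9]. Devices have improved, but none of these protocols succeeds with probability greater than the single-photon conversion probability $p$ of its crystal.

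Squeezing is a known way to strengthen weak couplings [11–14], although it can strengthen the noise as well [15]. Closest to this work, Shi and Zhuang [16] placed a linear transducer between two parametric amplifiers and found the tuning that raises its efficiency without adding noise. We borrow their arrangement and their tuning. Precertification poses two further questions. Its herald must stay silent on an empty channel to better than one part in $10^{9}$, a level that amplified loss noise would normally swamp. It has also been unknown, as far as we are aware, whether non-Gaussian seeds or error correction could achieve more than squeezing does.

Here we answer both. We give a stimulated precertifier whose herald has no optical background at any gain or loss, and we find its output state in closed form. We then prove that its limiting success probability is optimal over all seeds and receivers. The work is theoretical, and every predicted number is an evaluation of a formula derived below.

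*Scheme.*—As in Ref. [7], Bob's crystal applies $U=e^{-i\mathcal H}$, with

$$
\mathcal H=\gamma\sum_{j=H,V}\left(a_jf_j^\dagger s_j^\dagger+\mathrm{H.c.}\right),\qquad p=\gamma^2 . \tag{1}
$$

The modes $a_j$, $f_j$ and $s_j$ hold Alice's photon, the flag and the signal. Bob detects the flag in the diagonal basis and corrects the resulting sign at his final output.

The total number of photons in $a$ and $f$ is conserved. An empty channel therefore never produces a flag, *whatever the state of the signal mode*. This is why we seed the signal and leave the flag mode dark.

Let $|\Phi\rangle$ be the joint state of the seed, of any ancillas Bob keeps, and of the vacuum modes that enter through loss. To first order in $\gamma$, a flag from the input qubit $\psi$ leaves the unnormalized state

$$
\sqrt p\,s_\psi^\dagger|\Phi\rangle,\qquad s_\psi^\dagger=\psi_Hs_H^\dagger+\psi_Vs_V^\dagger . \tag{2}
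$$

The signal path is passive, linear and the same for both polarizations. Dropping the index $j$,

$$
s^{\rm out}=\sqrt T\,s^{\rm in}+\sqrt{1-T}\,v,\qquad e=\sqrt{1-T}\,s^{\rm in}-\sqrt T\,v, \tag{3}
$$

where $v|\Phi\rangle=0$ and the mode $e$ is lost. A fraction $\eta_{\rm in}=|[s,s^{{\rm in}\dagger}]|^2$ of the seed reaches the interaction, and a photon created there escapes with probability $\eta=|[s^{\rm out},s^\dagger]|^2$. Losses lumped before and after the interaction give $T=\eta_{\rm in}\eta$, but we also allow distributed loss.

For each polarization, a first parametric amplifier prepares $s^{\rm in}$ and an idler $b$ in the state $\sqrt{1-\lambda^2}\sum_n\lambda^n|n,n\rangle$. It has $N=\lambda^2/(1-\lambda^2)$ photons per mode and obeys $(s^{\rm in}-\lambda b^\dagger)|\Phi\rangle=0$. The idler bypasses the crystal with transmission $\tau$, so that $b^{\rm out}=\sqrt\tau\,b+\sqrt{1-\tau}\,u$ with $u$ in vacuum. A second amplifier, pumped in antiphase, produces Bob's output mode

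$$
c=\sqrt g\left(s^{\rm out}-\mu\,b^{{\rm out}\dagger}\right),\qquad \mu=\lambda\sqrt{T/\tau}<1,\qquad g=\frac1{1-\mu^2}. \tag{4}
$$

For $\tau=1$ this is the tuning of Ref. [16]. It cancels the seed, leaving

$$
c|\Phi\rangle=-\mu\sqrt{g(1-\tau)}\;u^\dagger|\Phi\rangle . \tag{5}
$$

Since $u$ is independent of $s$, Eq. (5) gives $\langle s^\dagger c\rangle=0$, and hence $\langle cs^\dagger\rangle=[c,s^\dagger]$. Three moments then describe the device:

$$
W=\langle ss^\dagger\rangle=1+\eta_{\rm in}N,\qquad G=|\langle cs^\dagger\rangle|^2=g\eta,\qquad \nu=\langle c^\dagger c\rangle=(g-1)(1-\tau). \tag{6}
$$

*Results.*—We first find the process that a flag heralds. Let $\mathcal D(\xi)$ displace the two output modes $c_H,c_V$. The state $|\Phi\rangle$ is Gaussian with $\langle sc\rangle=\langle cc\rangle=0$, so Wick's theorem gives

$$
\langle s_\psi\mathcal D(\xi)s_\psi^\dagger\rangle=e^{-(\nu+1/2)|\xi|^2}\left(W-G\,|\psi^\dagger\xi|^2\right).
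$$

Replacing $s$ by $c$ gives the same expression with $W\to1+\nu$ and $G\to(1+\nu)^2$. Comparing the two characteristic functions identifies the flagged output,

$$
\rho_{\rm out}=p\left[\frac{G}{(1+\nu)^2}\,c_\psi^\dagger\rho_\nu c_\psi+R\,\rho_\nu\right],\qquad R=W-\frac G{1+\nu}, \tag{7}
$$

where $\rho_\nu$ is thermal with $\nu$ photons in each polarization. The flag probability is $pW$.

Let $P$ be the probability that an arriving photon yields a flag and exactly one output photon, and let $F$ be the process fidelity of these events. We omit the flag detection efficiency, which is common to all protocols considered. The one-photon part of Eq. (7) is an identity channel plus a fully depolarizing one, with

$$
P=p\,\frac{G+2R\nu(1+\nu)}{(1+\nu)^4},\qquad F=\frac{G+\tfrac12R\nu(1+\nu)}{G+2R\nu(1+\nu)} . \tag{8}
$$

With a lossless idler, $\nu=0$. The output is then either Alice's qubit or vacuum, however lossy the signal path, and

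$$
F=1,\qquad P=p\eta\,\frac{1+N}{1+(1-T)N}\;\xrightarrow{\,N\to\infty\,}\;\frac{p\eta}{1-T}. \tag{9}
$$

Spontaneous splitting is the case $N=0$. Strong seeding also produces empty flags: the occupied fraction is $G/W\ge\eta/[1+(1-T)N]$. At $N=1/(1-T)$ this fraction is at least $\eta/2$, and $P$ already exceeds half of its limit.

For comparison, SFG teleportation replaces $s_j^\dagger$ by $s_j$ in Eq. (1) and uses the idler as output. An ideal Bell-pair ancilla gives $P=p/2$. For a lossless down-conversion ancilla, $s_j|\Phi\rangle=\lambda b_j^\dagger|\Phi\rangle$, so $P=pN/(1+N)^3\le4p/27$.

Higher orders in $\gamma$ are easily controlled. The exact flagged amplitude for $|n\rangle\to|n+1\rangle$ is $\sin(\gamma\sqrt{n+1})$, up to a phase. The mode $s$ is thermal, so $\langle(n+1)^3\rangle\le6W^3$. Because $|\sin x-x|\le x^3/6$, the error in Eq. (2) is at most a fraction $pW/\sqrt6$ of its norm. This is below $10^{-4}$ for $p=10^{-5.5}$ and $W\le50$.

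Without loss, even $pW\sim1$ is usable. Let Bob accept a flag only if the second amplifier's idler output is empty. Conservation of the signal–idler number difference in each polarization then leaves exactly Alice's qubit in $c$. Its amplitude is the overlap of the flagged state with $s_\psi^\dagger|\Phi\rangle/\sqrt W$,

$$
W^{-1/2}\left\langle\sqrt{n+1}\,\sin(\gamma\sqrt{n+1})\right\rangle\ge\theta-\theta^3/3,\qquad\theta^2=pW,
$$

where we used $\langle(n+1)^2\rangle\le2W^2$. At $\theta=1$, an arbitrarily weak lossless crystal thus gives $F=1$ and $P\ge4/9$.

The scheme needs no synchronization with Alice. For a wave packet of any shape and arrival time, the operator in Eq. (2) becomes a superposition of $s_\psi^\dagger(\omega)$. With continuously pumped amplifiers, Eqs. (3)–(5) hold at each frequency. For $\tau=1$ and $\mu(\omega)=\lambda\sqrt{T(\omega)}$, the output is still the qubit or vacuum, and

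$$
P=\int d\omega\,\frac{\Lambda(\omega)}{1-\lambda^2T(\omega)}, \tag{10}
$$

where $\Lambda$ is the spectrum of flagged signal photons leaving the unseeded device.

We next show that the limit in Eq. (9) cannot be exceeded. Give Bob any seed, a perfect quantum memory and any receiver, including a nondestructive test for empty outputs. Now $P$ denotes his acceptance probability averaged over inputs, and $F\ge1/2$ is the process fidelity of the accepted qubit.

Let $y$ be the outcome of any measurement on systems other than that qubit, with probability $q(y|\psi)$. Then

$$
P\,\phi(F)\le\sum_y\min_\psi q(y|\psi),\qquad\phi(F)=1-2\sqrt{F(1-F)}, \tag{11}
$$

where the sum or integral runs over outcomes compatible with acceptance. This is a form of Vidal's bound on entanglement conversion [17].

To prove it, purify the protocol and refine $y$ by a basis of all remaining systems. Each accepted branch is a $2\times2$ matrix with singular values $\sigma_1\ge\sigma_2$, weight $m=(\sigma_1^2+\sigma_2^2)/2$, and fidelity $F'\le(\sigma_1+\sigma_2)^2/4m$. Hence $\sigma_2^2\ge m\,\phi(F')$, where we set $\phi=0$ below $1/2$. The sum of $\sigma_2^2$ over the branches belonging to $y$ is at most $q(y|\psi)$ for every $\psi$. Convexity of $\phi$ now gives Eq. (11).

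We apply this inequality to the lost light. The operator $s$ is $\sqrt\eta\,s^{\rm out}$ plus lost modes, and Eq. (3) gives $s^{\rm out}=(v+\sqrt T\,e)/\sqrt{1-T}$. Therefore

$$
s_j^\dagger=\sqrt{\frac\eta{1-T}}\;v_j^\dagger+\zeta E_j^\dagger \tag{12}
$$

for some constant $\zeta$ and some normalized lost mode $E_j$.

Let $|k,l\rangle_\Omega$ have $k$ photons of $E$ in polarization $\Omega$ and $l$ in the orthogonal polarization $\Omega^\perp$. With $d\Omega$ the normalized invariant measure, Schur's lemma gives

$$
\int d\Omega\,|k,l\rangle_\Omega\langle k,l|=\frac{\Pi_{k+l}}{k+l+1}, \tag{13}
$$

where $\Pi_n$ projects onto $n$ photons in total. The operators $(k+1)|k,0\rangle_\Omega\langle k,0|\,d\Omega$ thus form a measurement. We take $y$ to be its outcome together with the flag result. The two flag results each have weight $p/2$ and differ only by a relabeling of $\psi$.

For outcome $(k,\Omega)$, choose the input $\psi=\Omega^\perp$. The second term of Eq. (12) drops out, since $\langle k,0|E_\psi^\dagger=0$. Write $v=\alpha w+\beta E$, with $w$ a mode orthogonal to $E$ and $|\alpha|^2+|\beta|^2=1$. The condition $v|\Phi\rangle=0$ becomes $\alpha w_\psi|\Phi\rangle=-\beta E_\psi|\Phi\rangle$. Using $w_\psi w_\psi^\dagger=1+w_\psi^\dagger w_\psi$,

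$$
\big\|\langle k,0|v_\psi^\dagger|\Phi\rangle\big\|^2=|\alpha|^2\big\|\langle k,0|\Phi\rangle\big\|^2+|\beta|^2\big\|\langle k,1|\Phi\rangle\big\|^2 .
$$

Multiply by $k+1$, integrate with Eq. (13), and sum over $k$. The result is

$$
|\alpha|^2+|\beta|^2\sum_{k\ge0}\frac{k+1}{k+2}\langle\Pi_{k+1}\rangle\le1 .
$$

For a seed of finite mean energy, the exact flagged state divided by $\gamma$ converges in norm to its first-order form. Equation (11) therefore yields

$$
\limsup_{p\to0}\frac{P\,\phi(F)}p\le\frac\eta{1-T}. \tag{14}
$$

Since $\phi(1)=1$, this matches Eq. (9) exactly. Forming Eq. (12) frequency by frequency likewise gives the bound $\int d\omega\,\Lambda/(1-T)$, which Eq. (10) attains as $\lambda\to1$.

The same measurement limits SFG. There $s_j|\Phi\rangle=\sqrt{\eta_{\rm in}/(1-T)}\,e_j|\Phi\rangle$ up to a phase. Taking $E=e$ and choosing the input that subtracts a photon of polarization $\Omega^\perp$ leaves only the $\langle k,1|$ term. Equation (14) follows with $\eta_{\rm in}$ in place of $\eta$. For a symmetric device, no SFG teleporter can beat stimulated splitting, whatever its ancilla.

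Equation (14) assumes weak conversion, one pass and a diagonal flag measurement. All three assumptions can be dropped at the cost of a small factor. Allow $K$ passes through Eq. (1), each followed by signal transmission $\eta$. Between passes, Bob may apply any operation to the signal and his memory. The photon in $a$ or $f$ may undergo any passive linear optics, controlled by his measurement records, and is eventually detected or lost. We claim that, to all orders in $p$,

$$
P\,\phi(F)\le\frac{2Kp}{1-\eta}. \tag{15}
$$

The proof compares the crystal with a measurement followed by feedback, in the spirit of Ref. [18] and of loss bounds in metrology [19]. In one pass the lost mode is $e'=\sqrt{1-\eta}\,s-\sqrt\eta\,v'$, with $v'$ in vacuum. Heterodyning it with a further vacuum mode $h$ measures the normal operator

$$
Z=\frac{e'-h^\dagger}{\sqrt{1-\eta}}=s-X,\qquad X=\frac{\sqrt\eta\,v'+h^\dagger}{\sqrt{1-\eta}} .
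$$

Define $\mathcal H'$ by replacing $s_j$ with $Z_j$ in Eq. (1). With $L_j=f_j^\dagger a_j$, the difference is $\Delta=\mathcal H-\mathcal H'=\gamma\sum_j(L_jX_j^\dagger+L_j^\dagger X_j)$.

Let $J$ be the isometry that adjoins the vacuum of $v'$ and $h$. For a single photon, $\sum_j(L_j^\dagger L_j+L_jL_j^\dagger)\le1$, so

$$
J^\dagger\Delta J=0,\qquad\|\Delta J\|\le\delta\equiv\gamma/\sqrt{1-\eta}.
$$

Put $U_t=e^{-i\mathcal Ht}$ and $U'_t=e^{-i\mathcal H't}$, and note that $U_tJ=JU_t$. From $\frac d{dt}U_t'^\dagger U_t=-iU_t'^\dagger\Delta U_t$ we get $\|(U_t-U'_t)J\|\le\delta t$. Using $J^\dagger\Delta J=0$,

$$
\Big\|\frac d{dt}J^\dagger U_t'^\dagger U_tJ\Big\|=\big\|J^\dagger(U'_t-U_t)^\dagger\Delta JU_t\big\|\le\delta^2t .
$$

Each pass thus changes the overlap between the purified true and primed states by at most $\delta^2/2$, and the operations between passes preserve it. For each input, the final states differ by a vector of squared norm at most $K\delta^2$.

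Now let $y$ list all values of $Z$, all of Bob's records, and the mode in which the photon was absorbed. Given $y$, the primed protocol applies only linear optics to the photon before absorbing it. It therefore has rank one in $\psi$ and annihilates some input. For that input, the true $q(y|\psi)$ comes entirely from the difference between the two evolutions. It is at most the squared norm of the $y$ component of that difference, summed over the inputs $H$ and $V$. Summing over $y$ gives $2K\delta^2$, and Eq. (11) gives Eq. (15). The proof is unchanged for SFG.

Repeating our scheme with fresh seeds attains $Kp\eta/(1-T)$ at first order. For small loss, this is within a factor of about 2 of Eq. (15) when $T=\eta$, and about 4 when $T=\eta^2$. For a continuous coupling $\chi$ acting for a time $t$ on a signal with loss rate $\kappa$, Eq. (15) reads $P\phi(F)\le2\chi^2t/\kappa$. An unseeded passive resonator gains at most $\gamma$ in amplitude per pass, so it has $P\le K^2p$. It needs of order $1/(1-T)$ round trips to match the yield per pass that stimulation reaches in one.

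Finally, we include dark counts. Let $r$ be the ratio of dark flags to true flags for the unseeded device, which grows in proportion to the channel attenuation. Let $\eta_d$ be the efficiency of Bob's output detectors. A dark flag leaves the state $\rho_\nu$, so it adds $r$ to $R$ in Eq. (7). For $\nu=0$, the heralding efficiency is

$$
\eta_h=\frac{\eta_dG}{W+r}. \tag{16}
$$

At $N=0$ this is Eq. (4) of Ref. [7]. When dark counts dominate, as they did there, $\eta_h$ improves by the full factor $g$.

For $\nu>0$, a Bell test must also count the multiphoton outputs. Let Alice measure her half of a maximally entangled pair with unit efficiency. Bob uses two threshold detectors and assigns a random result to no click or two clicks, so no flagged round is discarded. Suppose his gate admits $M$ modes per polarization: the heralded mode and $M-1$ thermal ones.

A thermal mode gives no click with probability $1/(1+\eta_d\nu)$, and a photon-added thermal mode with probability $(1-\eta_d)/(1+\eta_d\nu)^2$. Only the first term of Eq. (7), of trace $pG/(1+\nu)$, is correlated with Alice. The correlation is the difference between the no-click probabilities of Bob's two detectors. Since Eq. (7) is covariant under polarization rotations, every ideal correlation is multiplied by

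$$
\mathcal V=\frac{\eta_dG}{(1+\eta_d\nu)^{M+1}(W+r)} . \tag{17}
$$

The Clauser–Horne–Shimony–Holt value [20] is $S=2\sqrt2\,\mathcal V$. It exceeds 2 as long as

$$
r<\frac{\sqrt2\,\eta_dG}{(1+\eta_d\nu)^{M+1}}-W. \tag{18}
$$

Table I evaluates these expressions.

**Table I.** Predicted performance for $\eta=\eta_{\rm in}=\sqrt T$, $M=1$ and $\eta_d=0.9$. The ratio $P/pW$ is the fraction of true flags followed by exactly one photon, and $S$ is evaluated at $r=0$. The last column is the extra channel loss allowed by Eq. (18), relative to the unseeded device with the same $T$. Multiphoton outputs follow 21% of the flags in the second row and 13% in the fourth, and are included in the last two columns.

| $T$ | $\tau$ | $N$ | $P/p$ | $F$ | $P/pW$ | $S$ | Extra loss |
|---|---|---|---|---|---|---|---|
| 0.99 | – | 0 | 0.995 | 1 | 0.995 | 2.53 | 0 dB |
| 0.99 | 0.99 | 9 | 7.2 | 0.988 | 0.72 | 2.18 | 5.2 dB |
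| 0.99 | 1 | 9 | 9.1 | 1 | 0.92 | 2.33 | 8.0 dB |
| 0.999 | 0.999 | 49 | 41 | 0.996 | 0.83 | 2.34 | 14.9 dB |

*Conclusions.*—We have shown that the spontaneous splitting probability is not the limit on precertification by a given crystal. Two parametric amplifiers raise the success probability from $p\eta$ toward $p\eta/(1-T)$ without false flags or synchronization, and with unit fidelity for a lossless idler. This value is exactly optimal for one weak pass with the usual flag measurement. Adaptive and multipass protocols can exceed it, per pass, by at most a small factor. Whether that factor can be attained remains open.

The earlier three-wave-mixing protocols reach at most $p$ by splitting [6,7] and $p/2$ by SFG teleportation in the same crystal [8–10], or $4p/27$ when the ancilla comes from down-conversion. Equation (8) predicts $7p$ at 1% loss and $41p$ at 0.1% loss. For $p\sim10^{-5}$, the absolute efficiency nevertheless remains far below that of an atom–cavity detector [5].

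An experiment would need the amplifiers and the splitter on one low-loss chip. With the 5 dB of signal loss after the crystal in Ref. [7], Eq. (14) would cap the gain from external amplifiers at 1.5. It would also need a phase-stable seed, pump scatter kept out of the flag band, and gating and filtering that keep $M\nu$ small. Under these conditions, stimulation can be combined with future increases in the nonlinearity itself to extend the reach of device-independent communication.

**References**

[1] A. Acín, N. Brunner, N. Gisin, S. Massar, S. Pironio, and V. Scarani, Phys. Rev. Lett. **98**, 230501 (2007).

[2] M. Żukowski, A. Zeilinger, M. A. Horne, and A. K. Ekert, Phys. Rev. Lett. **71**, 4287 (1993).

[3] N. Gisin, S. Pironio, and N. Sangouard, Phys. Rev. Lett. **105**, 070501 (2010).

[4] D. Pitkanen, X. Ma, R. Wickert, P. van Loock, and N. Lütkenhaus, Phys. Rev. A **84**, 022325 (2011).

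[5] D. Niemietz, P. Farrera, S. Langenfeld, and G. Rempe, Nature **591**, 570 (2021); arXiv:2103.14677.

[6] A. Cabello and F. Sciarrino, Phys. Rev. X **2**, 021010 (2012).

[7] E. Meyer-Scott *et al.*, Phys. Rev. Lett. **116**, 070501 (2016); arXiv:1510.04531.

[8] N. Sangouard, B. Sanguinetti, N. Curtz, N. Gisin, R. Thew, and H. Zbinden, Phys. Rev. Lett. **106**, 120403 (2011).

[9] J. Akin, Y. Zhao, P. G. Kwiat, E. A. Goldschmidt, and K. Fang, "Faithful quantum teleportation via a nanophotonic nonlinear Bell state analyzer," arXiv:2411.15437.

[10] Y. Tsujimoto *et al.*, "Experimental entanglement swapping through single-photon $\chi^{(2)}$ nonlinearity," Nat. Commun. (2025).

[11] B. Yurke, S. L. McCall, and J. R. Klauder, Phys. Rev. A **33**, 4033 (1986).

[12] Z. Y. Ou, Phys. Rev. A **48**, R1761 (1993).

[13] M.-A. Lemonde, N. Didier, and A. A. Clerk, Nat. Commun. **7**, 11338 (2016).

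[14] S. C. Burd *et al.*, Science **364**, 1163 (2019).

[15] A. Tiwari, C. Cormick, and C. Arenz, "Amplification of bosonic interactions through squeezing in the presence of decoherence," arXiv:2602.16655.

[16] H. Shi and Q. Zhuang, "Overcoming the fundamental limit of quantum transduction via intraband entanglement," arXiv:2404.09441.

[17] G. Vidal, Phys. Rev. Lett. **83**, 1046 (1999).

[18] D. Kafri, J. M. Taylor, and G. J. Milburn, New J. Phys. **16**, 065020 (2014).

[19] R. Demkowicz-Dobrzański, J. Kołodyński, and M. Guţă, Nat. Commun. **3**, 1063 (2012).

[20] J. F. Clauser, M. A. Horne, A. Shimony, and R. A. Holt, Phys. Rev. Lett. **23**, 880 (1969).
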